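\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cI}{\mathcal I}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\VIC}{\mathsf{VIC}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\IE}{\mathbf{IE}}
\newcommand{\wH}{\widetilde H}
\newcommand{\wC}{\widetilde C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
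\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of central stability]{A short proof of central stability for Torelli groups and congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with smaller bounds, of the theorems of Miller--Patzt--Wilson on central stability for the second homology of Torelli groups and for the homology of congruence subgroups. For Torelli groups, one explicit inclusion--exclusion sequence replaces the theory of polynomial functors. For congruence subgroups, that theory is replaced by row reduction. The same sequence also recovers their general vanishing theorem for polynomial modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The goal of this paper is to simplify the proofs of the three central stability theorems of Miller, Patzt, and Wilson \cite[Theorems A, B, and C]{MPW}. We quote three kinds of results, all of which are also inputs to \cite{MPW}: the connectivity of the standard complexes of homological stability, the abelianizations of the Torelli groups, and a theorem of Gan and Li about symmetric group actions. The rest is proved here. We start with the definitions needed to state the theorems.

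\subsection{Central stability}

Let $Q_n$ be the $n$th symmetric, general linear, or symplectic group. Let $\sigma_n\in Q_n$ exchange the last two coordinates, or the last two hyperbolic pairs in the symplectic case. Suppose we are given $\Z[Q_n]$--modules $A_n$ for $n\ge0$ and equivariant maps $\phi\colon A_n\to A_{n+1}$, with $\sigma_n$ acting trivially on $\phi^2(A_{n-2})$. The coequalizer of the two maps $\Ind_{Q_{n-2}}^{Q_n}A_{n-2}\rightrightarrows\Ind_{Q_{n-1}}^{Q_n}A_{n-1}$ is
\[
B_n(A)=\bigl(\Z[Q_n]\otimes_{Q_{n-1}}A_{n-1}\bigr)\big/\bigl\langle\,\gamma\otimes\phi y-\gamma\sigma_n\otimes\phi y \;\big|\; \gamma\in Q_n,\ y\in A_{n-2}\,\bigr\rangle ,
\]
and $\gamma\otimes y\mapsto\gamma\phi y$ defines a map $B_n(A)\to A_n$. If this map is onto for all $n>d$, then $A$ is \emph{generated in degrees $\le d$}. If it is bijective for all $n>d$, then $A$ has \emph{central stability degree $\le d$}. The notion is due to Putman \cite{Pu1}, and this form of it is the one used in \cite{MPW}.

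\subsection{Central stability for Torelli groups and congruence subgroups}

Homology has integer coefficients unless others are shown.

\subsubsection*{Automorphisms of free groups}
Write $F_n$ for the free group of rank $n$ and $\IA_n$ for the kernel of the surjection $\Aut(F_n)\to\GL_n(\Z)$.

\begin{atheorem}\label{thmA}
With respect to the groups $\GL_n(\Z)$, the sequence $H_2(\IA_n)$ is generated in degrees $\le8$ and has central stability degree $\le10$.
\end{atheorem}

The bounds in \cite{MPW} are $18$ and $38$. Day and Putman \cite[Theorem B]{DP} had earlier proved generation in degrees $\le 6$.

\subsubsection*{Mapping class groups}
Write $\Mod_g$ for the mapping class group of the compact oriented surface $\Sigma_{g,1}$ of genus $g$ with one boundary component, and $\cI_g$ for the kernel of the surjection $\Mod_g\to\Sp_{2g}(\Z)$.

\begin{atheorem}\label{thmB}
With respect to the groups $\Sp_{2g}(\Z)$, the sequence $H_2(\cI_g)$ is generated in degrees $\le9$ and has central stability degree $\le11$.
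\end{atheorem}

The bounds in \cite{MPW} are $33$ and $69$. Rationally, generation in degrees $\le6$ is due to Boldsen and Hauge Dollerup \cite{BHD}. Bahran \cite{Ba2} has proved central stability degree $\le9$ for both families of Torelli groups, which is slightly better than what we obtain. Recently Gaifullin \cite{Ga} proved that $H_k(\cI_g)$ is finitely generated for $k\le g-2$, and that the rational homology is uniformly representation stable. We use none of these results.

\subsubsection*{Congruence subgroups of $\GL_n(R)$}
For a two-sided ideal $I$ of a ring $R$, put $\GL_n(R,I)=\ker(\GL_n(R)\to\GL_n(R/I))$. If $U$ is a group of units of a commutative ring, $\GL_n^U$ denotes the group of matrices with determinant in $U$. The \emph{stable rank} of a ring is the least $s\ge1$ for which Bass's condition $SR_{s+1}$ holds. Thus a PID has stable rank $1$ or $2$.

\begin{atheorem}\label{thmC}
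Suppose that $R/I$ is a PID, let $U$ be the image of $R^\times$ in $R/I$, and suppose that reduction maps $\GL_n(R)$ onto $\GL_n^U(R/I)$ for all $n$. Write $r$ and $s$ for the stable ranks of $R$ and $R/I$, and $t$ for the least stable rank of a ring in which $I$ is a two-sided ideal. With respect to the groups $\GL_n^U(R/I)$, the sequence $H_i(\GL_n(R,I))$ satisfies the following bounds.
\[
\begin{array}{l|l|l}
 & \text{generated in degrees} & \text{central stability degree}\\ \hline
i=0 & \le 0 & \le 2\\
i=1 & \le \min(2t+3,\ \max(r+1,s+3)) & \le \min(2t+8,\ \max(r+3,s+5))\\
i>1 & \le 4i+2t-1 & \le 4i+2t+4
\end{array}
\]
\end{atheorem}

In \cite{MPW} the last column reads $s+1$, $\min(12t+s+28,\max(r+5,s+5))$, and $24i+12t+s+4$. For commutative $R$, and without the assumption that $R/I$ is a PID, Miller--Patzt--Petersen \cite{MPP} obtained slope $8$, and Bahran \cite{Ba1,Ba2} obtained slope $4$ with somewhat better constants than ours.

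A bound on central stability degree is also a bound on presentation degree (Remark~\ref{rem:pres}). Our theorems therefore contain \cite[Theorems A$'$, B$'$, and C$'$]{MPW} as well.

\subsection{Comparison with earlier proofs}

The earlier proofs all rest on a vanishing theorem for the central stability homology of polynomial modules. In \cite{MPW} it comes from connectivity theorems for intersections of links, combined with Patzt's induction on syzygies \cite{Pa}. Miller--Patzt--Petersen \cite[Theorem 3.11]{MPP} and, independently, Putman \cite[Section 6]{Pu2} showed that the connectivity of the standard complexes suffices. Their arguments are the closest to ours. They proceed by induction on polynomial degree, through the homology of derived coefficient systems. Bahran's proofs apply the theorem of \cite{MPP}. We make two changes.

First, the Torelli groups require neither polynomial degree nor that induction. Let $M$ be the abelianization of the Torelli group. Each vertex $v$ of the standard complex determines a subgroup $M_v\subseteq M$, and we need the homology of the complex with coefficients in $\tau\mapsto\bigcap_{v\in\tau}M_v$. Because $M$ is built from monomials of degree at most three, the sequence
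\[
0\to\bigcap_{v\in\tau}M_v\to M\to\bigoplus_{u\in\tau}\frac M{M_u}\to\bigoplus_{\{u,v\}\subseteq\tau}\frac M{M_u+M_v}\to\bigoplus_{\{u,v,w\}\subseteq\tau}\frac M{M_u+M_v+M_w}\to0
\]
is exact, one monomial at a time. From $M$ onwards, each term involves only the homology of links with \emph{constant} coefficients, which is known to vanish. This is Theorem~\ref{thm:vanishing}. It also yields the general theorem of \cite{MPW} on polynomial modules (Corollary~\ref{cor:poly}).

Second, central stability passes directly from symmetric groups to general linear groups. Previously one used the regularity theory of $\FI$--modules \cite{CE} to obtain polynomiality, and then applied the vanishing theorem. Proposition~\ref{prop:FI} uses only that $\GL_n$ of a PID is generated by $\GL_2$ and the permutation matrices.

Several ingredients are borrowed. The spectral sequence of Section~\ref{sec:ss} is due to Putman--Sam \cite{PS}, and the plan of using it to pass from $H_1$ to $H_2$ is that of \cite{MPW}. The sequence above is the classical one for a distributive family of subgroups (compare \cite[Chapter 1]{PP}), and its terms are cross-effects in the style of Eilenberg--Mac Lane \cite{EM}. Double complexes indexed by incident pairs of simplices go back to Zeeman \cite{Ze}. Cutting an ordered simplex at a vertex to expose a link is a device also used by Putman \cite{Pu2}.

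\subsection{Outline}

Section~\ref{sec:conn} describes the complexes and quotes their connectivity. Section~\ref{sec:modules} contains the two arguments just described, followed by the spectral sequence. Theorems~\ref{thmA}, \ref{thmB}, and \ref{thmC} are deduced in Section~\ref{sec:app}.

\section{High connectivity results}\label{sec:conn}

This section fixes notation and records known results. No new connectivity theorem is needed.

\subsection{Review of the standard complexes}

By a \emph{family} $G=(G_n)_{n\ge0}$ we mean one of
\[
\fS_n,\qquad \Aut(F_n),\qquad \Mod_n,\qquad \GL_n(R),\qquad \GL_n^U(R),\qquad \Sp_{2n}(R).
\]
Here $R\ne0$, the ring is commutative in the last two cases, and $-1\in U$. We call the last three the \emph{matrix families}. Each family has injective block sum maps $G_m\times G_{n-m}\to G_n$ and a braiding that exchanges blocks \cite[Section 5]{RWW}. We regard $G_m$ as the subgroup $G_m\times1$ of $G_n$. In a matrix family the braids are the block permutation matrices, so $\fS_n\subseteq G_n$.

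\begin{definition}
The $p$--simplices of the semisimplicial set $K_n(G)$ are the cosets $G_n/G_m$, where $m=n-p-1\ge0$. The face maps are
\[
d_i(\gamma G_m)=\gamma h_iG_{m+1}\qquad(0\le i\le p),
\]
where $h_i\in1\times G_{p+1}$ is the braid carrying block $m+1$ past the next $i$ blocks.
\end{definition}

This is the semisimplicial set $W_n(0,X)_\bullet$ of Randal-Williams--Wahl \cite{RWW}. Note that $h_i$ centralizes $G_m$.

\begin{theorem}\label{thm:conn}
For $i\ge0$ and $n>2i+c(G)$, the semisimplicial set $K_n(G)$ is $i$--connected, where $c(G)$ is as follows.
\begin{enumerate}
\item For $\Aut(F_n)$ and $\Mod_n$, $c=2$ \textup{(\cite[Proposition 5.3 and Lemma 5.25]{RWW}, based on \cite{HV1,HV2})}.
\item For $\GL_n(R)$ with $R$ of stable rank $\le s$, $c=s+1$ \textup{(\cite[Lemma 5.10]{RWW}, based on \cite{vdK})}.
\item For $\Sp_{2n}(R)$ with $R$ a PID of unitary stable rank $\le s$, $c=s+2$ \textup{(\cite[Theorem 7.4]{MvdK}; see \cite[Section 5.4]{RWW})}.
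\end{enumerate}
For $R=\Z$ one may take $s=2$ in \textup{(2)} and \textup{(3)}.
\end{theorem}

The value $c=s+1$ also serves for $\GL^U(R)$. Indeed, $\GL^U_n/\GL^U_m=\GL_n/\GL_m$ for $m\ge1$, so the two complexes share their $(n-2)$--skeleton, and $n>2i+s+1$ forces $i\le n-3$.

Put $c_{-1}=0$ and $c_i=2i+c(G)$ for $i\ge0$. This sequence is strictly increasing. Since $K_n(G)$ is nonempty for $n>0$, the universal coefficient theorem gives, for every abelian group $L$,
\begin{equation}\label{eq:conn}
\wH_i(K_n(G);L)=0\qquad\text{for $i\ge-1$ and $n>c_i$.}
\end{equation}

\subsection{Simplices as words}

Let $Q$ be a matrix family. In the linear cases let $x_j=(e_j,e_j^*)$ be the $j$th standard vector together with the $j$th coordinate function. In the symplectic case let $x_j=(a_j,b_j)$ be the $j$th standard hyperbolic pair. The subgroup of $Q_n$ fixing each of $x_{m+1},\dots,x_n$ is $Q_m$. We may therefore identify the simplex $\gamma Q_m$ with the \emph{word}
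\[
\tau=(\gamma x_{m+1},\dots,\gamma x_n)
\]
of length $|\tau|=n-m$. Its letters are distinct vertices, and the face maps delete letters. The empty word serves as the $(-1)$--simplex.

\begin{lemma}\label{lem:link}
For a word $\rho$, the words $\omega$ such that the concatenation $\omega\rho$ is a word form a copy of $K_{n-|\rho|}(Q)$.
\end{lemma}

\begin{proof}
After translating by $Q_n$, we have $\rho=(x_{m+1},\dots,x_n)$. For $l\le m$, the word $(\gamma x_{l+1},\dots,\gamma x_n)$ ends in $\rho$ exactly when $\gamma\in Q_m$.
\end{proof}

\section{Modules over stability categories}\label{sec:modules}

After recalling central stability homology, we prove the vanishing theorem in Section~\ref{sec:res} and the comparison with symmetric groups in Section~\ref{sec:FI}. These two arguments are independent of each other. Section~\ref{sec:poly} is not needed for the applications.

\subsection{Preliminaries}

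Let $Q$ be a matrix family or the family $\fS$, and write $[n]=\{1,\dots,n\}$.

\begin{definition}
A \emph{$Q$--module} $A$ consists of $\Z[Q_n]$--modules $A_n$ and equivariant maps $\phi\colon A_n\to A_{n+1}$, such that $1\times Q_{n-m}$ acts trivially on $\phi^{n-m}(A_m)$ for all $m\le n$. Its \emph{central stability complex} \cite{PS,Pa} in rank $n$ is
\[
\wC_p(A)_n=\Z[Q_n]\otimes_{Q_m}A_m\qquad(m=n-p-1,\ -1\le p<n),
\]
with differential $\sum(-1)^id_i$, where $d_i(\gamma\otimes y)=\gamma h_i\otimes\phi y$. We write $\wH_p(A)_n$ for its homology.
\end{definition}

These are the modules over $\FI$, $\VIC(R)$, $\VIC^U(R)$, and $\SI(R)$ of \cite{MPW}, written as sequences. For $p=1$ we have $h_0=1$ and $h_1=\sigma_n$. Hence $\wH_{-1}(A)_n$ and $\wH_0(A)_n$ are the cokernel and the kernel of $B_n(A)\to A_n$. For the constant module $\Z$ we have $\wH_p(\Z)_n=\wH_p(K_n(Q))$.

\begin{remark}\label{rem:pres}
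A module of central stability degree $\le d$ is also \emph{presented in degrees $\le d$}, that is, it is the cokernel of a map between modules freely generated by representations in ranks $\le d$. To see this, map the module freely generated by $A_0,\dots,A_d$ to $A$, and divide it by the submodule generated by the kernel in ranks $\le d$. The resulting map $A'\to A$ is bijective in ranks $\le d$. If $n>d$ and it is bijective in ranks $<n$, then $B_n(A')=B_n(A)$. The isomorphism $B_n(A)\to A_n$ then factors through the surjection $B_n(A')\to A'_n$, so $A'_n\to A_n$ is bijective too.
\end{remark}

\subsection{Central stability homology and an explicit resolution}\label{sec:res}

Let $A$ be a module over a matrix family $Q$. Fix $n$ and put $M=A_n$. For a vertex $v=\gamma x_n$ of $K_n(Q)$ and a set $S$ of vertices, define
\[
M_v=\gamma\phi(A_{n-1})\subseteq M,\qquad M^S=M\Big/\sum_{v\in S}M_v .
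\]
Choose a total order on the set of all vertices. To a word $\tau=(\gamma x_{m+1},\dots,\gamma x_n)$ and an integer $r\ge0$ we attach the \emph{inclusion--exclusion sequence}
\begin{equation}\label{eq:IE}
0\longrightarrow \gamma\otimes A_m\longrightarrow M\longrightarrow\bigoplus_{\substack{S\subseteq\tau\\|S|=1}}M^S\longrightarrow\cdots\longrightarrow\bigoplus_{\substack{S\subseteq\tau\\|S|=r}}M^S\longrightarrow0 .
\end{equation}
Here $\gamma\otimes A_m$ is the summand of $\wC_*(A)_n$ belonging to $\tau$, and it maps to $M=M^\varnothing$ by $\gamma\otimes y\mapsto\gamma\phi^{n-m}y$. The components of the other maps are the projections $M^S\to M^{S\cup\{v\}}$, with sign $(-1)^{\#\{u\in S\,:\,u<v\}}$. Changing the total order gives an isomorphic sequence, and so does translating $\tau$ by $Q_n$. Exactness can therefore be tested on $\tau=(x_{m+1},\dots,x_n)$, where we abbreviate $x_j$ to $j$.

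\begin{definition}
Let $r\ge0$ and $d\ge-1$. We say that $A$ satisfies $\IE(r,d)$ if \eqref{eq:IE} is exact whenever $n\ge m>d$.
\end{definition}

\begin{lemma}\label{lem:graded}
Suppose that for each $n>d$ there is a decomposition
\[
A_n=\bigoplus_{T\subseteq[n],\ |T|\le r}W_{n,T}
\]
such that $\pi W_{n,T}=W_{n,\pi T}$ for $\pi\in\fS_n$, and $\phi$ maps $W_{n,T}$ isomorphically onto $W_{n+1,T}$. Then $A$ satisfies $\IE(r,d)$.
\end{lemma}

\begin{proof}
For $m<j\le n$ we have $M_j=\bigoplus_{T\not\ni j}W_{n,T}$, so $M^S=\bigoplus_{T\supseteq S}W_{n,T}$. Thus \eqref{eq:IE} splits as a direct sum over $T$. If $T\subseteq[m]$, the summand is $0\to W_{m,T}\to W_{n,T}\to0$. Otherwise it is the augmented cochain complex of the nonempty simplex $T\setminus[m]$, with coefficients in $W_{n,T}$. Both are exact.
\end{proof}

\begin{theorem}\label{thm:vanishing}
Let $Q$ be a matrix family satisfying \eqref{eq:conn}, and let $A$ be a $Q$--module satisfying $\IE(r,d)$. Then
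\[
\wH_i(A)_n=0\qquad\text{for $i\ge-1$ and $n>r+\max(c_i,\ d+i+2)$.}
\]
\end{theorem}

\begin{proof}
For a set $S$ of vertices, let $D^S$ be the quotient of the augmented chain complex $\wC_*(K_n(Q);M^S)$ by the subcomplex of words that do not contain $S$. It has one copy of $M^S$ for each word containing $S$. Put $D^j=\bigoplus_{|S|=j}D^S$. Summing \eqref{eq:IE} over all words gives
\begin{equation}\label{eq:res}
0\longrightarrow\wC_*(A)_n\longrightarrow D^0\longrightarrow D^1\longrightarrow\cdots\longrightarrow D^r\longrightarrow0 .
\end{equation}
These maps commute with deleting a letter. For the first map this holds because the braids $h_k$ fix $\phi^{n-m}(A_m)$ pointwise. For the others it holds because the signed projections do not depend on $\tau$. Since $n-(i+r+2)>d$, the sequence \eqref{eq:res} is exact in degrees $\le i+r+1$.

We claim that $H_{i+j}(D^S)=0$ when $|S|=j\le r$. Write each word containing $S$ as $\omega\rho$, where $\rho$ is the shortest final segment containing $S$. Filter $D^S$ by $\ell=|\rho|$, so that $j\le\ell\le n$. Deleting a letter of $\rho$ either gives zero or lowers $\ell$. By Lemma~\ref{lem:link}, the $\ell$th graded piece is therefore a sum of copies of $\wC_{*-\ell}(K_{n-\ell}(Q);M^S)$. Its homology in degree $i+j$ is a sum of copies of
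\[
\wH_{i-(\ell-j)}\bigl(K_{n-\ell}(Q);M^S\bigr).
\]
This group is zero if $i-(\ell-j)<-1$. Otherwise it is zero by \eqref{eq:conn}, since $n-\ell>c_i-(\ell-j)\ge c_{i-(\ell-j)}$. The claim follows.

Now discard all chains of degree $>i+r+1$. This makes \eqref{eq:res} exact and does not change homology in degrees $\le i+r$. Let $Z^j\subseteq D^j$ be the kernel of the outgoing map in \eqref{eq:res}, so that $Z^r=D^r$. By the claim, the short exact sequences $0\to Z^j\to D^j\to Z^{j+1}\to0$ give surjections
\[
0=H_{i+r}(Z^r)\twoheadrightarrow H_{i+r-1}(Z^{r-1})\twoheadrightarrow\cdots\twoheadrightarrow H_i(Z^0)=\wH_i(A)_n .\qedhere
\]
\end{proof}

\subsection{Polynomial degree}\label{sec:poly}

We pause to recover the general theorem of \cite{MPW}. Restricting a $Q$--module to the symmetric groups gives an $\FI$--module, that is, a functor $X\mapsto A(X)$ on finite sets and injections. Put $\Delta A(X)=\coker(A(X)\to A(X\sqcup\{*\}))$. When unwound, the recursive definition in \cite{MPW} says that $A$ has \emph{polynomial degree $\le r$ in ranks $>d$} if the following holds whenever $|X|>d$: the map $\Delta^jA(X)\to\Delta^jA(X\sqcup\{*\})$ is injective for all $j\ge0$, and $\Delta^jA(X)=0$ for $j>r$.

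\begin{corollary}\label{cor:poly}
A module over a matrix family that has polynomial degree $\le r$ in ranks $>d$ satisfies $\IE(r,d)$. Hence, given \eqref{eq:conn}, $\wH_i(A)_n=0$ for $n>r+\max(c_i,\ d+i+2)$.
\end{corollary}

\begin{proof}
For $S\subseteq[n]\setminus[m]$ we have $M^S=\Delta^{|S|}A([n]\setminus S)$, which is zero if $|S|>r$ and $m>d$. So it suffices to show that, for disjoint finite sets $X$ and $P$ with $|X|>d$, the cochain complex
\[
J(A,X,P)=\bigoplus_{S\subseteq P}\Delta^{|S|}A\bigl((X\cup P)\setminus S\bigr)
\]
is a resolution of $A(X)$. We prove this for all $\FI$--modules satisfying the hypothesis, by induction on $|P|$. It is clear for $P=\varnothing$. Let $P=P'\sqcup\{v\}$. The terms with $v\notin S$ form the quotient complex $J(A,X\cup\{v\},P')$. Those with $v\in S$ form a subcomplex isomorphic to $J(\Delta A,X,P')$ shifted by one. By induction, $J(A,X,P)$ has the cohomology of the two-term complex $A(X\cup\{v\})\to\Delta A(X)$. This map is onto with kernel $A(X)$.
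\end{proof}

This contains the ranges proved for $\VIC^U(R)$ and $\SI(R)$ in \cite[Section 3.5]{MPW}. With $c=c(Q)$, the threshold there is $\max(2i+c,\ d+i+2)$ for $r=0$, and $2^{i+1}(d+r+c)-c+1$ for $r\ge1$. The latter equals ours when $i=-1$. When $i\ge0$ it is at least $(d+r+1)+(2i+1)c$, which is at least ours.

\subsection{From $\FI$--modules to $\VIC^U(R)$--modules}\label{sec:FI}

\begin{proposition}\label{prop:FI}
Let $R$ be a PID, let $Q=\GL^U(R)$, and let $A$ be a $Q$--module. Suppose that, as an $\fS$--module, $A$ is generated in degrees $\le e$ and has central stability degree $\le d$. Then, as a $Q$--module, $A$ is generated in degrees $\le e$ and has central stability degree $\le\max(d,e+2)$.
\end{proposition}

\begin{proof}
The statement about generation is clear. Let $n>\max(d,e+2)$. The group $Q_n$ is generated by $\fS_n$ and $Q_2$. Indeed, by B\'ezout's identity, $\SL_2(R)$--operations on pairs of rows turn the last column of a matrix in $Q_n$ into $e_n$. Column operations then bring the matrix into $Q_{n-1}$, and we repeat until we reach $Q_2$.

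Let $B'$ and $B$ be the groups $B_n(A)$ formed with $\fS$ and with $Q$. The composite $B'\to B\to A_n$ is bijective, so it suffices to show that the image $L$ of $B'$ is all of $B$. Now $L$ is stable under $\fS_n$ and contains $1\otimes A_{n-1}$, which generates $B$ over $Q_n$. It remains to check that $Q_2L\subseteq L$.

The group $L$ is spanned by the elements $\pi\otimes y$, with $\pi\in\fS_n$ and $y$ in the image of $A_e\to A_{n-1}$. The element $1\otimes y\in B$ is fixed by the permutations of $\{e+1,\dots,n-1\}$, since they fix $y$. It is fixed by $\sigma_n$, by the definition of $B$. So we may compose $\pi$ on the right with any permutation of $\{e+1,\dots,n\}$ without changing $\pi\otimes y$. This set has at least three elements, so we can arrange that $\pi(n)\notin\{1,2\}$. Then $\pi^{-1}\gamma\pi\in Q_{n-1}$ for every $\gamma\in Q_2$, and
\[
\gamma\pi\otimes y=\pi\otimes(\pi^{-1}\gamma\pi)y\in L .\qedhere
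\]
\end{proof}

\subsection{A spectral sequence}\label{sec:ss}

Let $G\to Q$ be one of the surjections
\[
\Aut(F_n)\to\GL_n(\Z),\qquad \Mod_n\to\Sp_{2n}(\Z),\qquad \GL_n(R)\to\GL_n^U(R/I),
\]
the last as in Theorem~\ref{thmC}, and let $N_n$ be the kernel. Each of these maps respects block sums and braids. The groups $H_q(N_n)$ form a $Q$--module $H_q(N)$, because $1\times G_{n-m}$ centralizes $N_m$. The following proposition is a consequence of the spectral sequence of Putman--Sam \cite[Theorem 5.9]{PS}; see also \cite[Corollary 8.5]{Pa}. We include the proof.

\begin{proposition}\label{prop:ss}
Let $p\in\{-1,0\}$, $q\ge1$, and $n>2(p+q)+c(G)$. If $\wH_{p+k}(H_{q-k+1}(N))_n=0$ for $2\le k\le q+1$, then $\wH_p(H_q(N))_n=0$.
\end{proposition}

\begin{proof}
The homology of $N_n$ with coefficients in the augmented chain complex of $K_n(G)$ vanishes in degree $p+q$, by Theorem~\ref{thm:conn}. It is the abutment of a spectral sequence of $\Z[Q_n]$--modules \cite[Section VII.5]{Br} with
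\[
E^1_{a,b}=H_b(N_n;\Z[G_n/G_m])\qquad(a\ge-1,\ m=n-a-1).
\]
The set of $N_n$--orbits in $G_n/G_m$ is $Q_n/Q_m$, and the trivial coset has stabilizer $N_m$. Shapiro's lemma thus identifies $E^1_{a,b}$ with $\wC_a(H_b(N))_n$. The face map $d_i$ sends the trivial coset to $h_iG_{m+1}$, and $h_i$ centralizes $N_m$, so $d_i$ induces $1\otimes y\mapsto h_i\otimes\phi y$. Hence $E^2_{a,b}=\wH_a(H_b(N))_n$.

For $k\ge2$, the differential $d^k$ leaving $(p,q)$ is zero because $p-k<-1$. The one entering $(p,q)$ starts at $(p+k,q-k+1)$, and is zero by hypothesis. So $E^2_{p,q}=E^\infty_{p,q}=0$.
\end{proof}

\section{Applications}\label{sec:app}

We now prove the three theorems, stating in each case the result that we quote.

\subsection{$H_2(\IA_n)$}

\begin{theorem}[Andreadakis, Cohen--Pakianathan, Farb, Kawazumi; see {\cite[Theorem 6.1]{Ka}}]\label{thm:H1IA}
For $n\ge3$, the Johnson homomorphism is a $\GL_n(\Z)$--equivariant isomorphism
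\[
H_1(\IA_n)\cong(\Z^n)^*\otimes{\textstyle\bigwedge^2}\Z^n .
\]
Under it, $\phi$ sends each basis element $e_i^*\otimes e_j\wedge e_k$ to the element of the same name.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $W_{n,T}$ be spanned by the basis elements with $\{i,j,k\}=T$. By Lemma~\ref{lem:graded}, $H_1(\IA)$ satisfies $\IE(3,2)$. Here $c(G)=2$ and $c(Q)=3$. For $p\in\{-1,0\}$, Theorem~\ref{thm:vanishing} and \eqref{eq:conn} give
\begin{align*}
\wH_{p+2}(H_1(\IA))_n&=0\quad\text{for } n>3+\max(2p+7,\ p+6)=2p+10,\\
\wH_{p+3}(H_0(\IA))_n&=0\quad\text{for } n>2p+9 .
\end{align*}
By Proposition~\ref{prop:ss}, $\wH_p(H_2(\IA))_n=0$ for $n>2p+10$.
\end{proof}

\subsection{$H_2(\cI_g)$}

Let $V_g=H_1(\Sigma_{g,1})$, with standard symplectic basis $a_1,b_1,\dots,a_g,b_g$. Let $P_g$ be the additive group of square-free polynomials of degree $\le3$ over $\Z/2$ in variables $\bar a_1,\bar b_1,\dots,\bar a_g,\bar b_g$. Taking the cubic part and replacing $\bar u\bar v\bar w$ by $u\wedge v\wedge w$ defines a map $P_g\to\bigwedge^3V_g\otimes\Z/2$.

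\begin{theorem}[Johnson {\cite[Theorem 3]{J3}}; see \cite{J1,J2} for the two homomorphisms]\label{thm:H1I}
For $g\ge3$, the Johnson and Birman--Craggs--Johnson homomorphisms induce an isomorphism
\[
H_1(\cI_g)\cong\Bigl\{(y,f)\in{\textstyle\bigwedge^3}V_g\oplus P_g\ \Big|\ \text{$y$ and $f$ have the same image in }{\textstyle\bigwedge^3}V_g\otimes\Z/2\Bigr\}.
\]
Under it, $\fS_g$ acts by permuting subscripts, and $\phi$ is the evident inclusion.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Grade $\bigwedge^3V_g$ and $P_g$ by the set $T\subseteq[g]$ of subscripts occurring in a monomial. Both maps to $\bigwedge^3V_g\otimes\Z/2$ respect this grading, so $H_1(\cI_g)$ inherits it for $g\ge3$. By Lemma~\ref{lem:graded}, $H_1(\cI)$ satisfies $\IE(3,2)$. Here $c(G)=2$ and $c(Q)=4$. For $p\in\{-1,0\}$, Theorem~\ref{thm:vanishing} and \eqref{eq:conn} give
\begin{align*}
\wH_{p+2}(H_1(\cI))_g&=0\quad\text{for } g>3+\max(2p+8,\ p+6)=2p+11,\\
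\wH_{p+3}(H_0(\cI))_g&=0\quad\text{for } g>2p+10 .
\end{align*}
By Proposition~\ref{prop:ss}, $\wH_p(H_2(\cI))_g=0$ for $g>2p+11$.
\end{proof}

\subsection{Congruence subgroups}

Conjugation by permutation matrices makes the sequence $H_i(\GL_n(R,I))$ an $\fS$--module. Its stability was first studied by Putman \cite{Pu1}.

\begin{theorem}[Gan--Li {\cite[Theorems 1 and 11]{GanLi}}]\label{thm:GanLi}
If $I$ is a proper two-sided ideal of a ring $R'$ of stable rank $\le t$, then the $\fS$--module $H_i(\GL_n(R',I))$ is generated in degrees $\le4i+2t-1$ and has central stability degree $\le4i+2t+4$.
\end{theorem}

Gan and Li write $d$ for $t-1$. They state these bounds for the $\FI$--homology groups $H_0^{\FI}$ and $H_1^{\FI}$, which in rank $n$ are the cokernel and the kernel of $B_n(A)\to A_n$; see \cite[Section 5.1]{CE}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
The group $\GL_n(R,I)$ is the group of matrices over $I$ that are invertible for the operation $X+Y+XY$. So the $\fS$--module $H_i(\GL_n(R,I))$ depends only on the non-unital ring $I$, and we may compute it in a ring $R'$ of stable rank $t$. Replacing $R'$ by $R'\times\Z/2$ makes $I$ proper without raising the stable rank. Theorem~\ref{thm:GanLi} and Proposition~\ref{prop:FI} now give the bounds $4i+2t-1$ and $4i+2t+4$ with respect to $\GL_n^U(R/I)$, for all $i$.

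For $i=0$ the module is constant, and Proposition~\ref{prop:FI} applies with $d=e=0$.

For the remaining bounds with $i=1$, apply Proposition~\ref{prop:ss} with $q=1$, $c(G)=r+1$, and $c(Q)=s+1$. By \eqref{eq:conn}, $\wH_{p+2}(H_0(N))_n=0$ for $n>2p+s+5$. Hence $\wH_p(H_1(N))_n=0$ for $p\in\{-1,0\}$ and $n>2p+\max(r+3,s+5)$.
\end{proof}

\end{document}
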